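# Singular K3 Fibers and the Harvey-Moore Conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Preliminary

This paper counts the curves in the fibers of a $K3$ fibration when nothing is assumed about the singularities of the fibers. Harvey and Moore [HM] predicted that the numbers of rational curves in the fibers are the coefficients of a modular form.

The main theorem of Liu [Liu] asserts this for virtual numbers defined by family Seiberg-Witten theory, which are identified there with the Gopakumar-Vafa numbers. It requires a simply connected threefold, a unimodular fiberwise lattice, and a *tamed* fibration: the fibers are reduced and irreducible, their singularities are isolated, and the local monodromies are finite. Later work [MP1], [KMPS], [PT] determined the Gopakumar-Vafa invariants in every genus and for every lattice, provided that each singular fiber has a single node.

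We remove all hypotheses on the singularities and on the monodromy. The fibers need not be normal or log canonical, and the threefold need not be Calabi-Yau or simply connected.

We work over $\mathbf C$. A *$K3$ fibration* is a morphism $\pi:X\to B$ from a smooth projective threefold onto a smooth curve, whose general fiber is a $K3$ surface. Suppose that the fibers are integral, that is, reduced and irreducible. Then $\mathrm{Pic}(X)/\pi^*\mathrm{Pic}(B)$ is the Picard group of the generic fiber, a primitive sublattice of the $K3$ lattice $\mathbf L$. Let $\mathbf M$ be this lattice, or any primitive sublattice of it containing a $\pi$-ample class, and let $\rho$ be its rank. We call $\beta\in\mathbf M^\vee$ *positive* if it is positive on some $\pi$-ample class of $\mathbf M$.

Let $N_{g,\beta}$ be the sum of the genus $g$ Gromov-Witten invariants of the fiber classes inducing $\beta$. The Gopakumar-Vafa invariants $n_{g,\beta}$ and the Katz-Klemm-Vafa numbers $r_{g,h}$ are defined by

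$$\mathsf F^X=\sum_{g,\ \beta\ne0}N_{g,\beta}\,u^{2g-2}v^\beta=\sum_{g,\ \beta\neq0}n_{g,\beta}\sum_{k\ge1}\frac1k\Big(2\sin\frac{ku}2\Big)^{2g-2}v^{k\beta},$$

$$\sum_{g,h\ge0}(-1)^gr_{g,h}(y^{1/2}-y^{-1/2})^{2g}q^h=\prod_{i\ge1}\frac1{(1-q^i)^{20}(1-yq^i)^2(1-y^{-1}q^i)^2}.\tag{1}$$

We write $\chi$ for the topological Euler number.

**Main Theorem 1.1.** *Let $\pi:X\to B$ be a $K3$ fibration with integral fibers, and let $\kappa=\deg\pi_*\omega_{X/B}$. There is a holomorphic modular form*
$$\Theta=\sum_{\gamma\in\mathbf M^\vee/\mathbf M}\ \sum_{m\ge0}a(m,\gamma)\,q^m\,\mathfrak e_\gamma$$
*of weight $11-\rho/2$ for the Weil representation of $\mathbf M$, with the following properties.*

*(i). For every $g\geq0$ and every positive $\beta$,*
$$n_{g,\beta}=\sum_{h\ge0}r_{g,h}\;a\big(\tfrac12\beta^2+1-h,\ \beta \bmod \mathbf M\big).\tag{2}$$
*In particular, $n_{g,\beta}$ depends on $\beta$ only through $\beta^2$ and $\beta\bmod\mathbf M$.*

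*(ii). We have $a(0,0)=-\kappa$, $a(0,\gamma)=0$ for $\gamma\ne0$, and $a(1,0)=24\chi(B)-\chi(X)$.*

*(iii). If $\mathbf M$ is unimodular, then $\Theta$ equals $-\kappa E_4E_6$, $-\kappa E_6$ or $0$, according as $\rho=2$, $10$ or $18$. The series formed as in (1) from the numbers $n_{g,\beta}$ with $\beta^2=2h-2$ is $\Theta$ times the product (1).*

The geometric reason is a $K3$ analogue of Moishezon's theorem on elliptic surfaces [Moi]. In [Liu] such a splitting is considered for two Fermat examples, by perturbing their equations.

**Theorem 1.2.** *In the situation of the main theorem, let $S$ be any fiber. The family over a small disc around $\pi(S)$ has an arbitrarily small $\mathbf M$-polarized deformation with exactly $24-\chi(S)$ singular fibers, each having a single node.*

**Corollary 1.3.** *Let $X$ be a Calabi-Yau threefold with $H^1(\mathcal O_X)=0$ and with a $K3$ fibration of fiber class $F$. Suppose that $H^2(X,\mathbf Z)/\mathbf ZF$ is a unimodular lattice under the pairing $x\cdot y\cdot F$. Then either $(h^{1,1},h^{2,1})=(3,243)$ and $\Theta=-2E_4E_6$, or $(h^{1,1},h^{2,1})=(11,491)$ and $\Theta=-2E_6$.*

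**Remark 1.4.** The formulation of the conjecture in [Liu] presupposes that $NS(X)/\mathbf ZF$ embeds in $\mathbf L$. This forces every component of every fiber to be an integral multiple of $F$, hence the whole fiber. So the main theorem covers every fibration for which that formulation makes sense.

**Remark 1.5.** Neither irreducibility nor reducedness can be dropped. In section 5.3 we give counterexamples, and we find the exact correction to (2) for double fibers with smooth support. We prove no formula for reducible fibers, or for multiple fibers with singular support.

### 1.1. The Layout of the Paper

In section 2 we map $B$ to a smooth parameter space $H$ of surfaces. In section 3 we show that the surfaces worse than nodal have codimension at least two in $H$. This is the main step.

We never deform the complete curve $B$ inside $H$. Instead, section 4 expresses the curve counts as degrees of divisor classes, which do not see subsets of codimension two. Section 5 identifies these classes.

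### 1.2. A Short Survey of the Nodal Case

Let $\mathbf M\subset\mathbf L$ be primitive of signature $(1,\rho-1)$. Let $\mathcal F_{\mathbf M}$ be the quotient of
$$\{[\sigma]\in\mathbf P(\mathbf M^\perp\otimes\mathbf C):\ \sigma^2=0,\ \sigma\cdot\bar\sigma>0\}$$
by the isometries of $\mathbf L$ fixing $\mathbf M$ pointwise. Let $\lambda$ be the class of the tautological line bundle.

Each $\alpha\in\mathbf L$ defines a section $\sigma\mapsto\sigma\cdot\alpha$ of the dual bundle. Sum the divisors of these sections over all $\alpha$ with $\alpha^2=2h-2$ which induce a given $\beta\in\mathbf M^\vee$. A vector $\alpha\in\mathbf M$, whose section vanishes identically, contributes $-\lambda$. The result is an orbifold divisor class $Z_{\mathbf M}(h,\beta)\in H^2(\mathcal F_{\mathbf M},\mathbf Q)$.

This class depends only on $m=\frac12\beta^2+1-h$ and $\gamma=\beta\bmod\mathbf M$, and we also write it as $Z(m,\gamma)$. It vanishes if $m<0$, or if $m=0$ and $\gamma\neq0$. If $A\in\mathbf M$ is primitive with $A^2>0$, the definition gives
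$$Z_{\mathbf ZA}(h,d)|_{\mathcal F_{\mathbf M}}=\sum_{\beta\cdot A=d}Z_{\mathbf M}(h,\beta).\tag{3}$$

We use two known results.

**Theorem 1.6** (Kudla-Millson [KM], Borcherds [Bo], McGraw [Mc]). *The series $\sum Z(m,\gamma)q^m\mathfrak e_\gamma$ is a holomorphic modular form of weight $11-\rho/2$ for the Weil representation of $\mathbf M$, with coefficients in $H^2(\mathcal F_{\mathbf M},\mathbf Q)$.*

**Theorem 1.7** (Maulik-Pandharipande [MP1], Pandharipande-Thomas [PT]). *Suppose that every singular fiber of a $K3$ fibration over $B$ has a single node. Let $A$ be relatively ample and primitive on the fibers, and take $\mathbf M=\mathbf ZA$. Then for $d>0$,*
$$n_{g,d}=\sum_{h\geq 0}r_{g,h}\int_BZ_{\mathbf ZA}(h,d).$$

For Calabi-Yau threefolds with integral fibers, Gholampour, Sheshmani and Toda [GST] express the stable pair invariants by counts of two-dimensional sheaves, and they expect modularity in that generality. At normal crossing fibers the Noether-Lefschetz numbers acquire quasi-modular and mock modular terms [Gr], [EGT].

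## 2. The Deformations and the Topology of Integral Fibers

**Lemma 2.1.** *Let $S$ be a fiber of a $K3$ fibration with integral fibers. Then $\omega_S\cong\mathcal O_S$ and $H^1(\mathcal O_S)=H^0(\Omega^1_S)=0$.*

Proof: The class $K_X$ is represented by a vertical divisor, so it is pulled back from $B$. Hence $\omega_S$ is trivial. By [Ko] the sheaves $R^i\pi_*\omega_X$ are torsion free. Thus the $R^i\pi_*\mathcal O_X$ are locally free and commute with base change, and $H^1(\mathcal O_S)=0$.

We claim that $R^1\pi_*\Omega^1_X$ is torsion free. By the Leray spectral sequence, a torsion section lifts to a class $\eta\in H^{1,1}(X)$ vanishing on the general fiber. Let $U\subset B$ be an affine open set over which $\pi$ is smooth. Then $H^2(\pi^{-1}U,\mathbf C)=H^0(U,R^2\pi_*\mathbf C)$, so $\eta$ vanishes on $\pi^{-1}U$ and is a combination of components of fibers. Since the fibers are irreducible, $\eta$ comes from $H^1(B,\Omega^1_B)$, and the section is zero.

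It follows that $H^0(\Omega^1_X|_S)$ is the fiber of the line bundle $\pi_*\Omega^1_X$, so it is one dimensional. The exact sequence $0\to\mathcal O_S\to\Omega^1_X|_S\to\Omega^1_S\to0$ now gives $H^0(\Omega^1_S)=0$. $\Box$

Fix $b\ge1$. Put $\mathbf P=(\mathbf P^7)^b$, with hyperplane bundles $A_1,\dots,A_b$. For a surface $S\subset\mathbf P$ let $N_S$ be the normal sheaf, and put $\mathcal T^1_S=\mathcal Ext^1(\Omega^1_S,\mathcal O_S)$.

**Definition 2.2.** An integral local complete intersection surface $S\subset\mathbf P$ is *admissible* if:

(a). $\omega_S\cong\mathcal O_S$ and $H^1(\mathcal O_S)=H^0(\Omega^1_S)=0$.

(b). The $A_i|_S$ have no higher cohomology, and their intersection matrix is nondegenerate.

(c). Some global section of $N_S$ generates the quotient sheaf $\mathcal T^1_S$.

**Lemma 2.3.** *If $S$ is admissible, then $\mathrm{Ext}^2(\Omega^1_S,\mathcal O_S)$, $H^1(\mathcal T^1_S)$ and $H^1(N_S)$ vanish. The cokernel of $H^0(N_S)\to\mathrm{Ext}^1(\Omega^1_S,\mathcal O_S)$ has dimension $b$.*

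Proof: The first group is Serre dual to $H^0(\Omega^1_S)$. The second is a quotient of the first, by the local-to-global spectral sequence. The conormal sequence gives an exact sequence
$$H^0(N_S)\to\mathrm{Ext}^1(\Omega^1_S,\mathcal O_S)\to H^1(T_{\mathbf P}|_S)\to H^1(N_S)\to0.$$
By the Euler sequence, $H^1(T_{\mathbf P}|_S)=H^2(\mathcal O_S)^b$. The second arrow is dual to the map $\mathbf C^b\to H^1(\Omega^1_S)$ given by the classes $c_1(A_i)$. By (b) these classes are independent on a resolution of $S$, so the arrow is onto. $\Box$

So the admissible surfaces form a smooth open subscheme of the Hilbert scheme. Let $H$ be a connected component, and let $p:\mathcal Y\to H$ be the universal family. By (c), $\mathcal Y$ is smooth, so the general member is a smooth $K3$ surface. A smooth curve immersed in $H$ has smooth total space exactly when its tangent vectors generate $\mathcal T^1$.

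Given $X$ as in the main theorem, choose sufficiently ample line bundles forming a basis of $\mathbf M\otimes\mathbf Q$. Eight general sections of each embed $X$ in $\mathbf P^7$. By lemma 2.1 all the fibers become admissible, and we obtain an immersion $B\to H$ with $b=\rho$.

**Lemma 2.4.** *Let $Y$ be a family of admissible surfaces over a small disc, with smooth total space, whose only singular fiber is the central fiber $S$. Let $\Sigma=\mathrm{Sing}(S)$, and let $T$ be the monodromy on $H^2(Y_t,\mathbf Q)$. Then*
$$1\le\chi(\Sigma)\le\dim\ker(T-1)-\mathrm{tr}\,T.$$
*If $\chi(\Sigma)=1$, then $\Sigma$ is one point, of Milnor number $21-\mathrm{tr}\,T$.*

Proof: By (c), $\mathcal T^1_S$ is the structure sheaf of a scheme with support $\Sigma$, and $\dim\Sigma\le1$. Lemma 2.3 gives $H^1(\mathcal O_\Sigma)=0$, so $b_1(\Sigma)=0$ by the exponential sequence. Thus $\chi(\Sigma)=b_0(\Sigma)+b_2(\Sigma)\ge1$, with equality only for a point.

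As $S$ is irreducible and principal, $H^2(S)=H^2(Y)$ injects into $H^2(Y\setminus S)=\ker(T-1)$. Hence $\chi(S)\le2+\dim\ker(T-1)$.

By A'Campo [A], the local monodromy at any critical point of a function on a manifold has Lefschetz number zero. Integrating over $S$ gives $\chi(S\setminus\Sigma)=2+\mathrm{tr}\,T$. The upper bound follows. When $\Sigma$ is a point, its Milnor number is $24-\chi(S)=21-\mathrm{tr}\,T$. $\Box$

## 3. The Monodromy along the Discriminant

Let $H^\circ\subset H$ be the open set of surfaces which are smooth or have a single node. The goal of this section is the following.

**Theorem 3.1.** *The complement of $H^\circ$ in $H$ has codimension at least two.*

Take a point $0\in H$ near which the discriminant is a smooth divisor $\{t=0\}$, and let $S$ be the corresponding surface. It suffices to show that $S$ has a single node. Choose a smooth algebraic curve $\Delta$ through $0$, transverse to the discriminant, whose tangent vector satisfies (c). After shrinking $\Delta$, the threefold $Y=\mathcal Y|_\Delta$ is smooth and $S$ is its only singular fiber. Let $T$ be the monodromy, and write $\mathbf e(x)=e^{2\pi ix}$.

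### 3.1. The Gap in the Eigenvalues

Consider the variation of Hodge structure on the orthogonal complement of the $A_i$ in $H^2$ of the smooth fibers. Let $V^\alpha$ and $V^{>\alpha}$ be its Deligne extensions near $0$, with residue eigenvalues in $[\alpha,\alpha+1)$ and $(\alpha,\alpha+1]$. By Schmid [Sc], the Hodge filtration $F^\bullet$ extends by subbundles to these and to the quotients $V^\alpha/V^{>\alpha}$.

For $0<\alpha\le1$ let $E_\alpha$ be the fiber of $V^{\alpha-1}/V^{>\alpha-1}$ at $0$. It is the generalized eigenspace of $T$ for $\mathbf e(-\alpha)$, so $\dim E_\alpha=\dim E_{1-\alpha}$ for $\alpha<1$.

Let $\sigma$ generate the line bundle $F^2V^{>-1}=p_*\omega_{\mathcal Y/H}$. There is a unique $c\in(0,1]$ such that $\sigma\in V^{c-1}$ and $\sigma$ has nonzero image in $E_c$. By duality, $F^1E_\alpha=E_\alpha$ unless $\alpha+c\in\mathbf Z$, in which case $F^1E_\alpha$ has codimension one. The integral of $\sigma\wedge\bar\sigma$ over a fiber is $|t|^{2c-2}$ up to logarithmic factors. Hence $c$ is the log canonical threshold of $(Y,S)$.

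**Lemma 3.2.** *In local coordinates $(t,u_1,u_2,\dots)$ on $H$,*
$$F^1V^{>-1}\subset\mathcal O\,\sigma+\mathcal O\,\partial_t\sigma+\sum_i\mathcal O\,\partial_{u_i}\sigma.$$

Proof: Let $\mathcal N=\mathcal H^0p_+\mathcal O_{\mathcal Y}$ be the direct image $\mathcal D$-module. Index its increasing Hodge filtration so that $F_0\mathcal N=p_*\omega_{\mathcal Y/H}$. We use two results of Saito [Sa].

First, $\mathcal N$ decomposes by strict support. As a filtered module it is the direct sum of $\mathcal O_H^b$, spanned by the classes $A_i$, of a torsion module, and of the minimal extension $\mathcal N_0$ of our variation. Near $0$ we have $F_0\mathcal N_0=\mathcal O\sigma$ and $F_1\mathcal N_0\supset F^1V^{>-1}$.

Second, the filtered direct image is strict, so taking graded pieces commutes with it. In degree one this gives
$$\mathrm{gr}_1^F\mathcal N=F_0\mathcal N\otimes R^1p_*[T_{\mathcal Y}\to p^*T_H],$$
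with the complex placed in degrees $0$ and $1$. The action $T_H\otimes F_0\mathcal N\to\mathrm{gr}^F_1\mathcal N$ is the Kodaira-Spencer map.

By lemma 2.3 and base change, every fiber of the cokernel of this action has dimension $b$. The summand $\mathcal O_H^b$ already contributes a free direct summand of rank $b$ to the cokernel. So $\mathcal N_0$ contributes nothing, that is, $F_1\mathcal N_0=F_0\mathcal N_0+T_H\cdot F_0\mathcal N_0$. $\Box$

**Proposition 3.3.** *Either $S$ has a single node, or $c=1/N$ for an integer $N\ge2$ and every eigenvalue of $T$ has order at most $N$.*

Proof: The sections $\sigma$, $t\partial_t\sigma$ and $\partial_{u_i}\sigma$ lie in $V^{c-1}$.

Suppose first that $c=1$ and $T$ has finite order. Lemma 3.2 shows that $\partial_t\sigma$ generates $V^{>-1}/V^0$. So $T$ has at most one eigenvalue different from $1$. Lemma 2.4 excludes $T=1$, so $T$ is a reflection, of trace $20$. By the same lemma, $\Sigma$ is one point of Milnor number one.

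In all other cases, $\partial_t\sigma$ is nonzero in $V^{c-2}/V^{>c-2}$ near $0$. For $c<1$ this holds because $t\partial_t$ is invertible on $V^{c-1}/V^{>c-1}$. For $c=1$ it holds because a nonzero monodromy logarithm of a $K3$ degeneration does not kill the limit $F^2$. Hence, for a section of $F^1V^{>-1}$, the coefficient of $\partial_t\sigma$ in lemma 3.2 is divisible by $t$. We get $F^1V^{>-1}\subset V^{c-1}$, that is,
$$F^1E_\alpha=0\quad\text{for }0<\alpha<c.\tag{4}$$

If $c=1$, then (4) shows that $T$ is unipotent. As it has infinite order, $\dim\ker(T-1)=20$, while $\mathrm{tr}\,T=22$. This contradicts lemma 2.4.

If $\frac12<c<1$, then (4) and the symmetry $\alpha\leftrightarrow1-\alpha$ show that the only eigenvalues other than $1$ are $\mathbf e(\pm c)$, each occurring once. Lemma 2.4 gives
$$1\le\chi(\Sigma)\le20-\mathrm{tr}\,T=-2\cos2\pi c<2.$$
So $\mathrm{tr}\,T=19$, and $\Sigma$ is one point of Milnor number two. But an $A_2$ singularity has $c=1$, a contradiction.

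If $c\le\frac12$, then (4) says that $E_\alpha=0$ for $\alpha<c$. The eigenvalues of $T$ are roots of unity, stable under Galois conjugation. If one of them has order $N'\ge2$, then $E_{1/N'}\ne0$, and so $c\le1/N'$. Applying this to $\mathbf e(-c)$ gives $c=1/N$. Applying it to the other eigenvalues gives the bound on their orders. $\Box$

### 3.2. The Fixed Points of the Covering Group

It remains to exclude the second alternative of proposition 3.3. We assume that it holds, and derive a contradiction from the integrality of $S$.

Let $n$ be the least common multiple of $1,\dots,N$, and put $k=cn\in\mathbf Z$. Then $T^n$ is unipotent. Make the base change $s^n=t$, and let $\phi$ be the covering transformation with $\phi^*s=\mathbf e(1/n)s$. Equivariant resolution and the equivariant minimal model program [KoM] give a relatively projective model $W$ of the new family on which $\phi$ acts. It has terminal singularities and relatively nef canonical class. Let $W_0$ be its central fiber.

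Let $\Omega$ generate $\omega_Y$. We regard it as a $\phi$-invariant form on $W$. For a prime divisor $v$ over $W_0$ put $a(v)=1+v(\Omega)$. This is the log discrepancy on $Y$ of the restricted valuation. So $a(v)\ge c\,v(t)=k\,v(s)$, with equality for some $v$.

**Lemma 3.4.** *The fiber $W_0$ is reduced, $\Omega/s^{k-1}$ generates $\omega_W$, and $N\ge3$.*

Proof: Hassett and Tschinkel [HT] prove that a $K3$ surface over $\mathbf C((s))$ with unipotent monodromy has a Kulikov model without further base change. This is a regular model with trivial canonical class and reduced normal crossing central fiber. A component $v$ of that fiber minimizes $a(v)/v(s)$. Thus $v(s)=1$ and $a(v)=k$.

The divisor of $\Omega$ on $W$ is vertical and relatively nef, so it equals $\epsilon\,\mathrm{div}(s)$ for some $\epsilon\in\mathbf Q$. As $W$ is terminal, the divisor $v$ gives $\epsilon\le k-1$. A component of $W_0$ of multiplicity $m$ gives $1+\epsilon m\ge km$. Hence $m=1$ and $\epsilon=k-1$.

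If $N=2$, then $n=2$ and $k=1$. A component of $W_0$ then restricts to an integer valued valuation over $Y$, of log discrepancy $1$, which takes the value $2$ on $t$. Since $Y$ is smooth and $S$ is integral, log discrepancy $1$ forces this valuation to be $\mathrm{ord}_S$. But $\mathrm{ord}_S(t)=1$. $\Box$

So $W$ is Gorenstein and terminal, and its singularities are hypersurface singularities [KoM]. Let $0<j<n$, and let $Q$ be a fixed point of $\phi^j$. Write $(W,Q)$ equivariantly as $\{f=0\}\subset\mathbf C^4$, where $f$ is an eigenfunction and
$$(\phi^j)^*x_i=\mathbf e(\theta_i)x_i,\qquad0\le\theta_i<1.$$
If $W$ is smooth at $Q$, we take $f=x_4$ and $\theta_4=0$. Otherwise $f$ has no linear term.

Give $x_i$ the weight $\theta_i$, and let $w_j$ be the least weight of a monomial of $f$. By the invariance of $\Omega$, the number
$$\nu_j=\sum_i\theta_i-w_j+\frac{j(k-1)}n$$
is an integer. The next lemma adapts Reid's weighted blow-up test for hyperquotient singularities [R].

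**Lemma 3.5.** *We have $\nu_j\ge jc$. If $j\ge2$, then $\nu_j\ge2$.*

Proof: Lift $s$ to an eigenfunction on $\mathbf C^4$ and substitute $x_i=\tau^{\theta_i}y_i$. Then
$$f=\tau^{w_j}G(\tau,y),\qquad s=\tau^{j/n}s_1(\tau,y).$$
Here $G$ and $s_1$ are holomorphic near the origin, $G(0,0)=0$, and $\tau$ does not divide $G$.

Let $Z$ be the normalization of $\{G=0\}$, and let $\Gamma$ be a component of $\{\tau=0\}\subset Z$. The substitution defines a map $Z\to W/\langle\phi^j\rangle$, hence a meromorphic map $\psi$ from $Z$ to $Y$. This map is holomorphic at the general point of $\Gamma$. We have $\psi^*t=\tau^js_1^n$, and up to a unit,
$$\eta:=\psi^*\Omega\wedge\frac{d\tau}\tau=\tau^{\nu_j-1}s_1^{k-1}\,\mathrm{Res}\,\frac{dy_1\wedge\dots\wedge dy_4\wedge d\tau}G.$$

Put $e=\mathrm{ord}_\Gamma\tau$ and $l=\mathrm{ord}_\Gamma s_1$. The residue generates the dualizing sheaf of $\{G=0\}$, so its order along $\Gamma$ is at most zero. The pair $(Y\times\mathbf C,\ cS\times\mathbf C+Y\times0)$ is log canonical, and $(\psi,\tau)$ is generically a local isomorphism. Together these facts give
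$$c(ej+nl)\le1+\mathrm{ord}_\Gamma\eta\le1+e(\nu_j-1)+(k-1)l.$$
Hence $cej+l\le1+e(\nu_j-1)$, which implies $\nu_j\ge jc$.

Suppose that $j\ge2$ and $\nu_j=1$. Then $l=0$ and $\mathrm{ord}_\Gamma\eta\le0$. Near a general point of $\Gamma$ write $\tau=z^e$, so that $d\tau/\tau=e\,dz/z$.

If $\psi(\Gamma)$ has dimension at most one, two local coordinates of $Y$ pull back to multiples of $z$. If it has dimension two, then $t$ is a local coordinate of $Y$ at its general point, because $S$ is reduced, and $\psi^*t$ is a multiple of $z^2$. In both cases $\psi^*\Omega\wedge dz/z$ vanishes along $\Gamma$, a contradiction. $\Box$

**Lemma 3.6.** *Suppose that $2\le j<N$, or that $j=N=3$. Then $\nu_j=2$, the fixed point $Q$ is isolated, and one of the following holds.*

*(I). Exactly one $\theta_i$ is zero, and $w_j=0$.*

*(II). No $\theta_i$ is zero, and $w_j$, $w_{n-j}$ are positive with sum $1$.*

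Proof: Lemma 3.5 gives $\nu_j\ge2$ and $\nu_{n-j}\ge k$. Indeed, if $j<N$ then $(n-j)c>k-1$, while if $j=N=3$ then $n-j=3$ and $k=2$. Let $d$ be the number of nonzero $\theta_i$. Then
$$k+2\le\nu_j+\nu_{n-j}=d-(w_j+w_{n-j})+k-1.$$
The sum $w_j+w_{n-j}$ is a nonnegative integer, and both of its terms are positive if $d=4$. This leaves only (I) and (II), with equality above. In case (I), $f$ contains a power of the invariant coordinate. So $Q$ is isolated in both cases. $\Box$

Proof of theorem 3.1: We apply the holomorphic Lefschetz formula for singular varieties [BFQ] to $\phi^j$ acting on $\mathcal O_{W_0}$. As in lemma 2.1, $H^1(\mathcal O_{W_0})=0$. The group $H^2(\mathcal O_{W_0})$ is dual to the line spanned by the residue of $\Omega/s^k$. So the global trace is
$$1+\mathbf e(jc)=2\cos(\pi jc)\,\mathbf e(jc/2).$$

If the fixed points are isolated, this trace is the sum of their local terms. When no $\theta_i$ is zero, and in case (I), the local terms are respectively
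$$\frac{(1-\mathbf e(w_j))(1-\mathbf e(j/n))}{\prod_{i=1}^4(1-\mathbf e(\theta_i))},\qquad\frac{m\,(1-\mathbf e(j/n))}{\prod_{\theta_i\ne0}(1-\mathbf e(\theta_i))}.\tag{5}$$
Here $m\ge1$ is the order of $f$ on the invariant axis. Since $1-\mathbf e(x)=-2i\sin(\pi x)\,\mathbf e(x/2)$, in cases (I) and (II) the local term is $(-1)^{\nu_j+1}\mathbf e(jc/2)$ times a positive number.

A local section of $Y\to\Delta$ through a smooth point of $S$ induces a $\phi$-equivariant section of $W$. So $\phi$ has a fixed point. Taking $j=2$ in lemma 3.6, we obtain $\cos(2\pi/N)<0$. Therefore $N=3$, $n=6$ and $k=2$.

Now let $Q$ be any fixed point of $\phi$, and choose the coordinates for $\phi$. Case (II) is impossible for $j=2,3$: the equation $f$ would have no linear term, so both $w_j$ and $w_{6-j}$ would be at least $2/3$. Hence $f$ is invariant under $\phi^2$ and $\phi^3$, and so under $\phi$. Moreover each of $\phi^2$ and $\phi^3$ fixes exactly one coordinate.

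If these two coordinates differ, then $\phi$ fixes no coordinate and $w_1\in\mathbf Z$. The local term (5) of $\phi$ is zero.

If they coincide, then $\phi$ is as in case (I), and its three nonzero angles lie in $\{1/6,5/6\}$. As $\nu_1=\sum\theta_i+1/6$ is an integer, the angles are $1/6,5/6,5/6$, and $\nu_1=2$. The local term is a negative multiple of $\mathbf e(c/2)$.

The Lefschetz formula for $\phi$ now gives $2\cos(\pi/3)\le0$, which is absurd. $\Box$

Proof of theorem 1.2: Move the disc inside $H$ by a small general translation in local coordinates. By theorem 3.1 the new disc lies in $H^\circ$. Its total space is still smooth, and is diffeomorphic to the original one, so it has Euler number $\chi(S)$. Each node lowers the Euler number from $24$ by one. $\Box$

## 4. A Relative Version of the Virtual Class

In this section $b=1$. Let $P\subset\mathbf P(T_H)$ be the open set of tangent lines which generate $\mathcal T^1$, and let $\ell$ be its tautological line bundle. A *test curve* is a smooth projective curve $C$ immersed in $H$ such that $\mathcal Y_C$ is smooth. Its tangent lines lift it to $P$.

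**Proposition 4.1.** *For $g\geq 0$ and $d>0$ there is a class $\delta_{g,d}\in\mathrm{Pic}(P)\otimes\mathbf Q$ whose degree on every test curve $C$ is the genus $g$ Gromov-Witten invariant of $\mathcal Y_C$ in the fiber classes of degree $d$.*

Proof: Let $\mathcal M\to P$ be the proper stack of genus $g$ stable maps of degree $d$ to the fibers. Let $\varpi$ be the projection of the universal curve, $f$ the universal map, and $\mathbb E$ the Hodge bundle. Put $\mathbb T=[T_{\mathcal Y}\to p^*T_H]$, in degrees $0$ and $1$.

The dual of $R\varpi_*f^*\mathbb T$ is an obstruction theory for $\mathcal M$ over $\mathfrak M_g\times P$, where $\mathfrak M_g$ is the stack of prestable curves [BF]. It need not be perfect, since at a stable map $\mathbb H^2(f^*\mathbb T)=H^1(f^*\mathcal T^1)$. We use $\ell$ to remove this group.

Cup product with $c_1(f^*A_1)$ and the trace define a map $R\varpi_*\mathcal O\to\mathcal O$, which is multiplication by $d$ on $\mathcal O$. So $R\varpi_*\mathcal O=\mathcal O\oplus\mathbb E^\vee[-1]$. The inclusion $\ell\subset T_H$ gives $\ell[-1]\to\mathbb T$, and therefore a morphism
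$$\mathbb E^\vee\otimes\ell\,[-2]\longrightarrow R\varpi_*f^*\mathbb T.$$
Let $\mathbb F$ be its cone. Since $\ell$ generates $\mathcal T^1$, the morphism is onto on $\mathbb H^2$ at every point. So $\mathbb F$ has amplitude $[0,1]$.

The map $\mathbb F^\vee\to(R\varpi_*f^*\mathbb T)^\vee$ is bijective on $h^0$ and onto on $h^{-1}$. Hence $\mathbb F^\vee$ is a perfect relative obstruction theory, of rank $2-3g$. Its virtual class has dimension $\dim P-1$. We define $\delta_{g,d}$ as the push-forward of this class to $P$.

By base change [BF, Proposition 7.2], the degree of $\delta_{g,d}$ on $C$ is the degree of the induced virtual class on $\mathcal M\times_PC$. This stack is the moduli space of stable maps to $\mathcal Y_C$ in the fiber classes of degree $d$. As $\ell|_C=T_C$, its virtual tangent class over $\mathfrak M_g$ is
$$\mathbb F+T_C=R\varpi_*f^*T_{\mathcal Y_C}-(\mathcal O-\mathbb E^\vee)\otimes T_C-\mathbb E^\vee\otimes T_C+T_C=R\varpi_*f^*T_{\mathcal Y_C}.$$
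This agrees with the standard theory. By Siebert's formula [Si], the virtual class depends only on the moduli space and on this class in $K$-theory. $\Box$

## 5. The Counting of Curves on a $K3$ Fibration

### 5.1. The Nodal Test Curves

Keep $b=1$. Assume that the hyperplane class of the general member of $H$ is $mA$, with $A$ primitive and $m\ge3$. Let $P^\circ\subset P$ be the preimage of $H^\circ$.

**Lemma 5.1.** *If $\xi\in\mathrm{Pic}(P^\circ)\otimes\mathbf Q$ has degree zero on every test curve contained in $H^\circ$, then $\xi$ vanishes in $H^2(P^\circ,\mathbf Q)$.*

Proof: Let $\mathcal K$ be the stack of $K3$ surfaces with at most one node and with a primitive ample class of square $A^2$. It is smooth and irreducible. Its coarse space is an open subset of $\mathcal F=\mathcal F_{\mathbf ZA}$ whose complement has codimension at least two.

The variety $H^\circ$ is open in the étale locally trivial bundle over $\mathcal K$ with fibers $\mathbf P(H^0(S,mA)^{\oplus8})$. Also $P^\circ$ is open in a projective bundle over $H^\circ$. Therefore
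$$\xi=\xi_0+x\,c_1(p_*A_1)+y\,c_1(\ell),\qquad\xi_0\in\mathrm{Pic}(\mathcal F)\otimes\mathbf Q,\quad x,y\in\mathbf Q.$$

Every map from a smooth projective curve $C$ to $\mathcal K$ with smooth total space lifts to a test curve. Indeed, $mA$ is very ample on the fibers, and after a sufficiently ample twist from $C$ it embeds the total space in $\mathbf P^7$. Apply this to products $S\times C$, varying the degree of the twist and the genus of $C$. We get $x=y=0$.

The boundary of the Baily-Borel compactification of $\mathcal F$ has dimension one, so a general complete intersection surface $J$ lies inside $\mathcal F$. By Bertini's theorem, a general very ample curve on $J$ has as its preimage in $\mathcal K$ a complete smooth stacky curve, transverse to the nodal divisor. Cover it by a smooth curve, étale over the finitely many nodal points. The resulting family has smooth total space, so $\xi_0$ has degree zero on it.

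Thus $\xi_0|_J$ is numerically trivial. As $J$ has only quotient singularities, $\xi_0|_J=0$ in $H^2(J,\mathbf Q)$. The Lefschetz theorem for general linear sections of a quasi-projective manifold, applied on a smooth Galois cover of $\mathcal F$, shows that $H^2(\mathcal F,\mathbf Q)$ injects into $H^2(J,\mathbf Q)$. $\Box$

By theorem 3.1, $H^2(H,\mathbf Q)=H^2(H^\circ,\mathbf Q)$ for every $b$, and likewise for $P$. So the classes of section 1.2, pulled back to $H^\circ$ by the period map, extend uniquely to $H$. We keep the same names for the extensions.

**Proposition 5.2.** *Measure degrees by $A$. For every test curve $C$ in $H$ and every $d>0$,*
$$n_{g,d}(\mathcal Y_C)=\sum_{h\ge0}r_{g,h}\int_CZ_{\mathbf ZA}(h,d).$$

Proof: The number $n_{g,d}$ is a universal finite linear combination of Gromov-Witten invariants. By proposition 4.1 it is the degree on $C$ of a class $\delta\in\mathrm{Pic}(P)\otimes\mathbf Q$. By theorem 1.7, lemma 5.1 applies to $\delta-\sum_hr_{g,h}Z_{\mathbf ZA}(h,d)$. So this class vanishes in $H^2(P^\circ,\mathbf Q)=H^2(P,\mathbf Q)$. $\Box$

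### 5.2. The Proof of the Main Theorem

Fix an immersion $B\to H$ with $b=\rho$, as in section 2. The monodromy over $H$ fixes the $A_i$, so it fixes $\mathbf M$ pointwise, and there is a period map $H^\circ\to\mathcal F_{\mathbf M}$. Define
$$a(m,\gamma)=\int_BZ(m,\gamma).$$
The resulting series $\Theta$ is modular by theorem 1.6.

(i). Let $\beta$ be positive. Take a compact set, with nonempty interior, of real $\pi$-ample classes in $\mathbf M\otimes\mathbf R$ which are positive on $\beta$. Consider the classes $\beta'\in\mathbf M^\vee$ which are induced by effective curves or satisfy $\beta'^2\ge-2$. By Kleiman's criterion and the Hodge index theorem, only finitely many of them have the same degree as $\beta$ on some member of the compact set.

Avoiding finitely many hyperplanes and rescaling, we find a primitive $\pi$-ample $A\in\mathbf M$ such that no such $\beta'\ne\beta$ has degree $d=A\cdot\beta>0$. Then $n_{g,d}=n_{g,\beta}$. Moreover, for $h\ge0$ the right side of (3) reduces to $Z_{\mathbf M}(h,\beta)$.

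A sufficiently divisible multiple $A'$ of $A$ is an integral combination of the $A_i$, so it defines a line bundle on $\mathcal Y$. Over a neighborhood of $B$ in $H$, this bundle is very ample on the fibers and has no higher cohomology. Let $H'$ parametrize a surface $S$ in this neighborhood together with an embedding in $\mathbf P^7$ by sections of $A'|_S$.

The map $H'\to H$ is smooth. The curve $B$ lifts to $H'$, by embedding $X$ with an ample twist of $A'$. The variety $H'$ also maps to a parameter space $H_1$ with $b=1$, in which $B$ is a test curve.

By (3), the class $Z_{\mathbf ZA}(h,d)$ from $H_1$ and the class $Z_{\mathbf M}(h,\beta)$ from $H$ agree on the preimage of $H^\circ$ in $H'$. Its complement has codimension at least two, so they agree on $H'$. Proposition 5.2 now gives (2).

(ii). On $H^\circ$ the class $\lambda$ is $c_1(p_*\omega_{\mathcal Y/H})$, so the same holds on $H$. This gives the constant terms.

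A smooth fiber has no algebraic $(-2)$-class orthogonal to $\mathbf M$. The resolution of a fiber with one node has exactly two, $\pm\alpha$, and $(\sigma\cdot\alpha)^2$ is a local equation of the discriminant. So $Z(1,0)$ is the class of the discriminant. The discs in the proof of theorem 1.2 meet the discriminant transversally, so its degree on $B$ is
$$\sum_S(24-\chi(S))=24\chi(B)-\chi(X).$$

(iii). An even unimodular lattice of signature $(1,\rho-1)$ with $\rho\le20$ has rank $2$, $10$ or $18$. The spaces of modular forms for $SL_2(\mathbf Z)$ of weights $10$, $6$ and $2$ are $\mathbf CE_4E_6$, $\mathbf CE_6$ and $0$. So the constant term determines $\Theta$. The product formula restates (2). $\Box$

Proof of corollary 1.3: The fibers are integral by remark 1.4. We have $B=\mathbf P^1$ and $\kappa=2$, which excludes $\rho=18$. Since $-2E_4E_6=-2+528q+\cdots$ and $-2E_6=-2+1008q+\cdots$, part (ii) gives $\chi(X)=-480$ or $-960$. Finally $h^{1,1}=\rho+1$. $\Box$

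### 5.3. The Multiple Fibers and the Reducible Fibers

Let $S$ be an Enriques surface with $K3$ cover $\tilde S$, and let $E$ be an elliptic curve. The Enriques Calabi-Yau threefold $Q_S=(\tilde S\times E)/\mathbf Z_2$ is a $K3$ fibration with four double fibers. Its fiber potential vanishes in genus zero [MP2], and it is computed in all genera by Oberdieck [O].

**Theorem 5.3.** *Let $\pi:X\to B$ be a $K3$ fibration whose fibers are integral, except for double fibers $2S_1,\dots,2S_k$ with each $S_i$ a smooth Enriques surface. Let $\mathbf M$ be the Picard group of the generic fiber, and grade all curves by their degrees on $\mathrm{Pic}(X)$. Then the Gopakumar-Vafa coefficients of*
$$\mathsf F^X-\frac14\sum_{i=1}^k\mathsf F^{Q_{S_i}}$$
*are given by (2), for a holomorphic modular form of weight $11-\rho/2$ for the Weil representation of $\mathbf M$. In particular, (2) holds for $X$ itself in genus zero.*

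Proof: We use the degeneration formula as in [MP1], [MP2]. Fiber potentials add under a semistable degeneration into $K3$ fibrations glued along smooth fibers. This holds because fiber classes have no contact with the gluing divisors, and the invariants of $K3\times\mathbf P^1$ in nonzero fiber classes vanish.

We may assume $k\geq1$. The double covers of $B$ with $2k$ branch points form an irreducible family. Let $X''$ be the pull-back of $X$ to a general one. Degenerating the cover to two copies of $B$ glued at $k$ general points gives $\mathsf F^{X''}=2\mathsf F^X$.

Now let one branch point tend to each $\pi(S_i)$. Near $S_i$ the map $\pi$ is $t=x^2$, where the local equation $x$ of $S_i$ is defined up to sign. We take the degenerating family to be $s^2=x^2-\varepsilon^2$. Blowing up $\{x=s=\varepsilon=0\}$ makes it semistable.

The central fiber consists of the normalized pull-back $X'$ of $X$ and the conic bundles $R_i=(\tilde S_i\times\mathbf P^1)/\mathbf Z_2$, glued along the smooth fibers $\tilde S_i$. So
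$$2\mathsf F^X=\mathsf F^{X'}+\sum_i\mathsf F^{R_i}.$$
The threefold $Q_{S_i}$ degenerates to two copies of $R_i$ [MP2], so $\mathsf F^{R_i}=\frac12\mathsf F^{Q_{S_i}}$. Finally, $X'$ is smooth with integral fibers, and the main theorem applies to it with the lattice $\mathbf M$. $\Box$

**Example 5.4.** The correction is necessary. Let $S$ be a general Enriques surface, let $X=Q_S$, and let $\beta$ be the class of a half-fiber of an elliptic pencil on $S$. Then $\beta^2=0$ and $\beta\notin\mathbf M$. The main theorem would give $n_{1,\beta}=r_{1,1}\,a(0,\beta\bmod\mathbf M)=0$, whereas $n_{1,\beta}\ne0$ by [MP2].

**Example 5.5.** For reducible fibers the formula fails already in genus zero, even for the classes of curves in the general fiber. Let $X$ be a general Weierstrass Calabi-Yau threefold over the del Pezzo surface of degree $7$. A conic bundle on that surface gives a $K3$ fibration with one reducible fiber. The Picard lattice of its generic fiber is the hyperbolic plane.

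A conic in the zero section has $\beta^2=-2$ and $n_{0,\beta}=-2$. The elliptic fiber has $\beta^2=0$ and $n_{0,\beta}=-\chi(X)=420$; see [KMW]. Formula (2) would make these the first two coefficients of a multiple of
$$\frac{E_4E_6}{\prod_{i\geq 1}(1-q^i)^{24}}=1-240q+\cdots,$$
and they are not.
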